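\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Construction}[Theorem]{Construction}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Varchenko's theorem for Calabi-Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $W$ be a weighted homogeneous polynomial with an isolated critical
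point. Varchenko \cite{Va} proved that the $\mu$-constant stratum in
the miniversal unfolding of $W$ is the linear subspace spanned by the
monomials whose weight is at least that of $W$. Thus terms of lower
weight always break the critical point apart. This settled Arnold's
conjecture on the modality of $W$ (see \cite{Ar}, \cite{Ga}).

The unfolding of $W$ and its critical values can be read off from the
category of matrix factorizations. The statement therefore makes sense
for any smooth and proper Calabi-Yau category with a rational grading.
We present such a category by an algebra $B$. The Jacobian ring is
replaced by the Hochschild cohomology $HH^*(B)$, and the unfolding by
the miniversal curved deformation of $B$. The critical values are
replaced by the eigenvalues of the Euler class of this deformation.
Degrees are normalized so that the potential would have degree $2$.
We call an even class \emph{relevant} if its degree is less than $2$.
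In this note we prove the following (see Theorem~\ref{main} and
Corollaries~\ref{values}, \ref{finite} and~\ref{ueno}):

\begin{Theorem}
Let $B$ be a connected graded Calabi-Yau algebra of dimension $d$ over
$\mathbf{C}$. Let $\rho$ be the dimension of the span of the relevant
classes in $HH^*(B)$.
\begin{enumerate}
\item In the base of the miniversal deformation, the reduced locus
where the Euler class is nilpotent is the linear subspace on which the
$\rho$ relevant coordinates vanish.
\item On the subspace of relevant deformations, the map given by the
characteristic polynomial of the Euler class is finite. A general
relevant deformation has at least $\rho$ distinct critical values.
\item The graded Morita autoequivalences of $B$ act on the relevant
classes through a finite group. If $0<d<2$, they act on the Calabi-Yau
form through a finite group of roots of unity.
\end{enumerate}
\end{Theorem}

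Let us recall what was known. Varchenko's proof uses the mixed Hodge
structure on vanishing cohomology, which is not available for a general
category. The map in (2) is the Lyashko-Looijenga map, whose finiteness
for simple singularities goes back to \cite{Lo}. The last assertion of
(3) is an analogue of the finiteness of pluricanonical representations
\cite{Ue}.

On the categorical side, the smoothness of the deformation space was
announced in \cite{KKP}. It was proved by Iwanari \cite{Iw} for
$\ZZ$-graded categories, and by Tu \cite{Tu} for $\ZZ/2$-graded cyclic
algebras whose Hodge-de Rham spectral sequence degenerates. Frobenius
structures on this space are studied in \cite{AT}. Brav, Gao and Wang
\cite{BGW} recently bounded the degrees of Hochschild classes of
fractional Calabi-Yau categories by reduction modulo $p$. These works
do not determine which deformations separate the critical values. As
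far as we know, (1) is new even for Landau-Ginzburg orbifolds, where
deformations by twisted sectors do not come from functions.

We treat only algebras with a rational grading. We do not prove the
categorical form of Varchenko's estimate for singularities that are not
weighted homogeneous. Our method gives no information about the action
on the Calabi-Yau form when $d\ge2$.

\vspace{1mm}

Section~\ref{prelim} fixes conventions and compares rational gradings
with integral ones. Section~\ref{versal} constructs the miniversal
deformation. The main step is in Section~\ref{line}, and
Section~\ref{proof} finishes the proof.

The main step goes as follows. Suppose that a relevant deformation with
parameter $s$ has nilpotent Euler class. We substitute $s=cy^a$ and add
the potential $y^b$, choosing $a$ and $b$ so that $c$ has degree zero.
This gives an uncurved family of algebras over the $c$-line. The
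nilpotence makes the family smooth and proper over the \emph{whole}
line. By the results of Petrov, Vaintrob and Vologodsky \cite{PVV}, its
Kodaira-Spencer class then acts trivially on Hochschild homology, and
this contradicts the Calabi-Yau property.

Homogenization by an extra variable is a classical device of
singularity theory. Curvature is removed by passing to a torsion
object, as in \cite{Dy} and \cite{LV}. The link between $p$-curvature
and the Kodaira-Spencer class goes back to Katz \cite{Kz}.

\section{Preliminaries}
\label{prelim}

Throughout, $k=\mathbf{C}$.

\subsection{Graded algebras}

A \emph{graded} vector space has two gradings, a \emph{degree} in
$\frac1N\ZZ$ and a \emph{parity} in $\ZZ/2$. Koszul signs depend only
on the parity. We enlarge the integer $N$ whenever needed. We use the
following conventions.

\begin{itemize}
\item A graded $A_\infty$-algebra is strictly unital and free as a
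module over its base ring $R$. The operation $m_n$ has degree $2-n$ and
parity $n$. It has no curvature $m_0$ unless we say so.

\item A \emph{shift} of a module is any translation of degree and
parity. A module is \emph{perfect} if it lies in the thick subcategory
generated by the shifts of the free module of rank one.

\item An algebra $A$ is \emph{proper} over $R$ if it is a perfect
$R$-module. It is \emph{smooth} over $R$ if its diagonal bimodule is
perfect.

\item $C_*(A/R)$ and $C^*(A/R)$ are the normalized Hochschild chains
and cochains. The second is the sum over all degrees of the spaces of
homogeneous cochains. We grade it so that the unit is even of degree
$0$ and the structure cochain $m$ is even of degree $2$. Its
differential is $\delta=[m,-]$. We omit $R$ when $R=k$.
\end{itemize}

Every graded $A_\infty$-algebra is quasi-isomorphic to a graded dg
algebra. We use dg models to form tensor products and crossed products.
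A proper algebra over $k$ also has a finite-dimensional minimal model.

\begin{Definition}
A \emph{graded Calabi-Yau algebra of dimension $d$} is a smooth and
proper graded algebra $B$ over $k$ with a quasi-isomorphism of bimodules
$B\to\Hom_k(B,k)$ of degree $-d$ and of either parity. It is
\emph{connected} if the part of $HH^*(B)$ of degree $\le0$ is
one-dimensional, spanned by the unit.
\end{Definition}

For a smooth and proper algebra, the linear dual of the diagonal is
inverse to its bimodule dual. Hence there is a class
$\Omega\in HH_*(B)$ of degree $-d$ for which
\begin{equation}
\label{duality}
HH^*(B)\longrightarrow HH_*(B),\qquad x\mapsto x\cap\Omega
\end{equation}
is an isomorphism. We call $\Omega$ the \emph{Calabi-Yau form}. If $B$
is connected, then $\Omega$ spans the part of $HH_*(B)$ of degree
$\le-d$.

\begin{Example}
\label{LG}
Give variables $z_1,\dots,z_l$ rational degrees in $(0,1)$. Let $W$ be
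a polynomial of degree $2$ with an isolated critical point. Let
$G\subset\mathrm{SL}_l$ be a finite group preserving $W$ and the
grading. Let $B$ be the crossed product of $G$ with the endomorphism
algebra of the stabilized residue field \cite{Dy}. This is a connected
graded Calabi-Yau algebra of dimension $\sum_i(1-\deg z_i)$. One has
\[
HH^*(B)=\Bigl(\bigoplus_{g\in G}
\Jac(W|_{\mathrm{Fix}(g)})\,\xi_g\Bigr)^G
\]
(see \cite{Sh}). The parity of $\xi_g$ is the codimension of
$\mathrm{Fix}(g)$. Its degree is the sum of $1-\deg z_i$ over the
eigencoordinates moved by $g$.
\end{Example}

\subsection{From rational to integral gradings}
\label{integral}

Let $R$ be $k$ or $k[c]$, where $c$ is even of degree zero. The
\emph{weight} of an element of degree $q$ and parity $\epsilon$ is
\[
q-\epsilon\in\tfrac1N\ZZ/2\ZZ .
\]
The Hochschild differential and the Connes operator have weight zero.
So the mixed complex $C_*(A/R)$ is the direct sum of its weight
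components $C_*(A/R)_w$.

When $R=k[c]$, choose a homogeneous basis of $A$ containing the unit.
The \emph{Kodaira-Spencer class} is
$\kappa=[\partial_cm]\in HH^*(A/R)$. It is independent of the basis and
invariant under quasi-isomorphisms.

For a graded dg algebra $A$ over $R$, define a $\ZZ$-graded dg category
$A^\natural$ as follows. Its objects are the $2N$ elements of
$\frac1N\ZZ\cap[0,2)$. The morphisms of degree $n$ from $q$ to $q'$ are
the elements of $A$ of degree $n+q'-q$ and parity $n$. A homogeneous
element of weight $w$ occurs exactly once as a morphism out of each
object $q$, and its target is $q+w$ modulo $2$.

A graded $A$-bimodule gives an $A^\natural$-bimodule by the same
formula. The diagonal goes to the diagonal. A shift of the free
bimodule goes to a finite sum of shifts of representable bimodules.
Hence $A^\natural$ is smooth and proper if $A$ is.

Forgetting the objects gives a map of $\ZZ/2$-graded mixed complexes
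\begin{equation}
\label{forget}
C_*(A^\natural/R)\longrightarrow C_*(A/R)_0 .
\end{equation}
Every tensor of weight zero has $2N$ lifts, and their average defines a
section. Both maps commute with the cap product by the Kodaira-Spencer
cocycle.

We reach the other weights by taking tensor powers. A similar device is
used in \cite[Section 3]{BGW}. We write $HP(B)$ for the homology of the
periodic complex $C_*(B)((u))$.

\begin{Lemma}
\label{degeneration}
Let $B$ be a smooth and proper graded algebra over $k$. Then
$\dim_{k((u))}HP(B)=\dim_kHH_*(B)$.
\end{Lemma}

\begin{proof}
Consider a $\ZZ/2$-graded mixed complex with finite-dimensional
homology. The dimension of its periodic homology is at most the
dimension of its homology. Call it degenerate if the two are equal.
Both dimensions are additive in direct sums and multiplicative in
tensor products.

By Kaledin's theorem \cite{Ka}, \cite{Ma}, the mixed complex of
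$(B^{\otimes2N})^\natural$ is degenerate. By (\ref{forget}) and the
K\"unneth formula, it has $C_*(B)_w^{\otimes2N}$ as a summand up to
quasi-isomorphism, for every $w$. Hence every $C_*(B)_w$ is degenerate.
\end{proof}

\section{The miniversal deformation and the Euler class}
\label{versal}

In this section $B$ is a finite-dimensional smooth graded
$A_\infty$-algebra over $k$.

\subsection{}

Let $\OO=k[[t_0,\dots,t_n]]$, where the $t_i$ are even variables with
assigned degrees. Let $\mm$ be the maximal ideal. A \emph{deformation}
of $B$ over $\OO$ is a series
$\gamma\in C^*(B)\widehat\otimes\,\mm$, even and homogeneous of degree
$2$, such that
\[
\delta\gamma+\tfrac12[\gamma,\gamma]=0 .
\]
Then $m+\gamma$ is a curved $A_\infty$-structure, which we denote by
$B_\gamma$. We write $HH^*(B_\gamma/\OO)$ for the cohomology of
$C^*(B)\widehat\otimes\,\OO$ with differential
$\delta_\gamma=\delta+[\gamma,-]$. It is an $\OO$-algebra under the cup
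product. The same definitions apply over $\OO/\mm^j$.

\begin{Definition}
The \emph{Euler class} of $\gamma$ is
\[
e=\Bigl[\,\tfrac12\sum_i\deg(t_i)\,t_i\,\partial_{t_i}\gamma\,\Bigr]
\in HH^*(B_\gamma/\OO).
\]
It is even and of degree $2$.
\end{Definition}

Each $\partial_{t_i}\gamma$ is a cocycle, as one sees by
differentiating the equation for $\gamma$. For a homogeneous unfolding
$W_t$ of a polynomial, Euler's identity shows that $e$ is the class of
$W_t$ in its Jacobian ring. In that case the eigenvalues of $e$ are the
critical values of $W_t$.

\subsection{}

The next proposition is the Bogomolov-Tian-Todorov theorem of
\cite{KKP}, \cite{Iw} and \cite{Tu} in our graded setting. As in those
papers, it follows from the Cartan homotopy formula, degeneration and
(\ref{duality}). We include a proof because we need both the grading
and the freeness assertion.

\begin{Proposition}
\label{BTT}
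Suppose that $B$ is Calabi-Yau.
\begin{enumerate}
\item For every deformation $\gamma$ over $R=\OO/\mm^j$ or $R=\OO$, the
module $HH^*(B_\gamma/R)$ is free. It has a homogeneous basis lifting a
basis of $HH^*(B)$.
\item Let $x_i$ be finitely many even homogeneous cocycles, and put
$\deg t_i=2-\deg x_i$. Then there is a deformation with
$\gamma\equiv\sum t_ix_i$ modulo $\mm^2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) By the perturbation lemma, the Hochschild complexes of $B_\gamma$
are homotopy equivalent to $HH_*(B)\otimes R$ and $HH^*(B)\otimes R$
with certain homogeneous differentials. We must show that these
differentials vanish. It is enough to treat $R=\OO/\mm^j$.

Let $\xi=\sum t_i\partial_{t_i}$. Getzler's Cartan homotopy formula
\cite{Ge} gives an operator
\[
\nabla=\xi+u^{-1}I(\xi\gamma)
\]
on $C_*(B)((u))\otimes R$ which commutes with the periodic differential
of $B_\gamma$ (see also \cite{AT} for curved deformations). Here
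$I(\xi\gamma)$ is $R((u))$-linear and vanishes modulo $\mm$.

On the $i$-th graded piece of the $\mm$-adic filtration, $\nabla$ is
multiplication by $i$. So $\nabla$ is diagonalizable. Its kernel is a
subcomplex which maps isomorphically to $C_*(B)((u))$. Extending the
inclusion of the kernel $R$-linearly, we get
$HP(B_\gamma/R)\simeq HP(B)\otimes R$. Lemma~\ref{degeneration} now
gives
\[
\dim_kHH_*(B_\gamma/R)\ \ge\ \dim_kHH_*(B)\cdot\dim_kR .
\]
Hence the differential on $HH_*(B)\otimes R$ is zero.

In particular, $\Omega$ lifts to a cycle of $B_\gamma$. The cap product
with this cycle is a quasi-isomorphism modulo $\mm$ by (\ref{duality}).
It is therefore a quasi-isomorphism, and the differential on
$HH^*(B)\otimes R$ is zero as well.

(2) Suppose that $\gamma$ is a homogeneous solution modulo $\mm^j$,
where $j\ge2$. Write
\[
\delta\gamma+\tfrac12[\gamma,\gamma]\equiv o\pmod{\mm^{j+1}},
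\]
where $o$ is a sum of monomials of order $j$ in the $t_i$. Its
coefficients are $\delta$-cocycles. Differentiation gives
$\partial_{t_i}o\equiv\delta_\gamma(\partial_{t_i}\gamma)$ modulo
$\mm^j$.

By (1), the space $HH^*(B)\otimes\mm^{j-1}/\mm^j$ injects into the
Hochschild cohomology of $B_\gamma$ over $\OO/\mm^j$. So all the
partial derivatives of the class $[o]$ vanish, and $[o]=0$. We can thus
correct $\gamma$ by a homogeneous term of order $j$ and continue.
\end{proof}

\begin{Construction}
\label{universal}
Let $B$ be connected and Calabi-Yau. Choose homogeneous cocycles
$x_0=1,x_1,\dots,x_n$ representing a basis of $HH^{\ev}(B)$. Apply
Proposition~\ref{BTT} (2) to $x_1,\dots,x_n$, and call the result
$\gamma'$. Put
\[
\gamma=t_0\cdot1+\gamma'(t_1,\dots,t_n),\qquad \deg t_0=2 .
\]
This is again a deformation, because the unit has zero bracket with
normalized cochains. Its base is smooth with tangent space
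$HH^{\ev}(B)$, so it is miniversal.

The class $x_i$ is relevant exactly when $\deg t_i>0$. Connectedness
gives $\deg t_i<2$ for $i\ge1$. Put $Q=HH^*(B_\gamma/\OO)$ and
$\mu=\dim HH^*(B)$, and write
\[
\det(\lambda-e\mid Q)=\lambda^\mu+p_1\lambda^{\mu-1}+\dots+p_\mu .
\]
Each $p_j\in\OO$ is homogeneous of degree $2j$.
\end{Construction}

\section{Families over the affine line}
\label{line}

The main result of this section is Proposition~\ref{key}. The
Calabi-Yau condition is not used here.

\subsection{Vanishing of the Kodaira-Spencer action}

Let $\mathcal A$ be a smooth and proper $\ZZ$-graded dg algebra over a
smooth affine curve. Its periodic cyclic homology carries the Hodge
filtration and the Gauss-Manin connection. The connection satisfies
Griffiths transversality, and its associated graded map is induced by
the cap product with $\kappa$. We use the following facts.
\begin{enumerate}
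\item[(a)] In characteristic zero, the relative Hochschild homology is
locally free and the Hodge-de Rham spectral sequence degenerates
\cite{Ka}, \cite{Ma}.
\item[(b)] Over $\mathbf C$, the Gauss-Manin connection has regular
singularities \cite{PVV}.
\item[(c)] Let the ground field be perfect of odd characteristic $p$.
Suppose that $HH_i=0$ for $|i|\ge p-2$, and that the curve and
$\mathcal A$ lift to the Witt vectors of length two. Then periodic
cyclic homology with its connection is the inverse Cartier transform of
its associated graded Higgs module \cite{PVV}.
\end{enumerate}
The inverse Cartier transform of a Higgs module has zero $p$-curvature
only if the Higgs field is zero \cite{OV}.

\begin{Lemma}
\label{rigid}
Let $A$ be a smooth and proper graded algebra over $k[c]$, where
$\deg c=0$. Then $HH_*(A/k[c])$ is free, and the cap product with
$\kappa$ vanishes on it.
\end{Lemma}

\begin{proof}
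Suppose first that $A$ is $\ZZ$-graded. Freeness follows from (a). By
(b), the Gauss-Manin connection on the affine line is regular at
infinity. So it has a basis of algebraic flat sections.

By \cite{To}, $A$ descends to a smooth and proper algebra over
$\Lambda[c]$ for some finitely generated subring $\Lambda\subset k$.
After enlarging and localizing $\Lambda$, we may assume the following:
$\Lambda$ is smooth over $\ZZ$, the Hochschild homology is free over
$\Lambda[c]$, the spectral sequence degenerates, and the flat basis is
defined over $\Lambda[c]$.

Reduce at a closed point of $\operatorname{Spec}\Lambda$ of large
residue characteristic $p$. The reduction has zero $p$-curvature,
because it has a flat basis. It lifts to the Witt vectors of length
two, because $\Lambda$ is smooth. By (c), the cap product with $\kappa$
vanishes on the reduction. These closed points are dense, so the cap
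product vanishes over $\Lambda[c]$.

In general, fix a weight $w$ with $HH_*(A/k[c])_w\ne0$. Some closed
fiber $A'$ of $A$ has $HH_*(A')_w\ne0$. Let $E=A'^{\,\otimes(2N-1)}$.
By (\ref{forget}) and the K\"unneth formula,
\[
HH_*(A/k[c])_w\otimes_kHH_*(A')_w^{\otimes(2N-1)}
\]
is a direct summand of $HH_*((A\otimes_kE)^\natural/k[c])$. The
Kodaira-Spencer class acts on this summand by $\kappa\otimes1$. The
second tensor factor is nonzero, so both assertions follow from the
$\ZZ$-graded case.
\end{proof}

\subsection{Removing the curvature}

In the rest of this section, $B$ is a finite-dimensional smooth graded
$A_\infty$-algebra over $k$. We fix a deformation
\[
\gamma(s)=s^rx+O(s^{r+1}),\qquad r\ge1,
\]
over $k[[s]]$ such that $\deg s>0$ and $\deg x>0$. The cochain $x$ is a
cocycle of degree $2-r\deg s$.

For a fixed arity, the multilinear maps on $B$ have only finitely many
degrees. Hence every homogeneous element of $C^*(B)[[s]]$ is polynomial
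in $s$ in each arity. In particular, $B_\gamma$ is defined over $k[s]$.

\begin{Construction}
\label{koszul}
Choose positive integers $a$ and $b$ with $2a/b=\deg s$ and
$b\deg x\ge4$. Then
\begin{equation}
\label{range}
ar=b\bigl(1-\tfrac12\deg x\bigr)\le b-2 .
\end{equation}
Let $c$ and $y$ be even variables of degrees $0$ and $2/b$. On $B[c,y]$
consider the curved structure
\[
\widetilde m=m+\gamma(cy^a)+y^b\cdot1 .
\]
Its curvature $\widetilde m_0$ is divisible by $y$.

Let $M=\End(k\oplus k\theta)$, where $\theta$ is odd of degree $2/b-1$.
This algebra is generated by multiplication by $\theta$ and the
contraction $\iota$. They satisfy $\theta^2=\iota^2=0$ and
$\theta\iota+\iota\theta=1$. Extend $\widetilde m$ to
$B[c,y]\otimes M$, and put
\[
\beta=y\cdot1\otimes\iota+\nu\otimes\theta,\qquad
\nu=\pm\,\widetilde m_0/y .
\]
The element $\beta$ is odd of degree $1$. We have
$\widetilde m_2(\beta,\beta)=\pm y\nu\otimes1$, and we choose the sign
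of $\nu$ so that this cancels $\widetilde m_0$. The relation
$\widetilde m_1(\widetilde m_0)=0$ gives $\widetilde m_1(\beta)=0$. For
$j\ge3$, strict unitality and $\theta^2=0$ give
$\widetilde m_j(\beta,\dots,\beta)=0$. Thus $\beta$ satisfies the
Maurer-Cartan equation.

For a $k[c,y]$-linear cochain $\varphi$ of $B[c,y]$, extended to
$B[c,y]\otimes M$, put
\[
\tw(\varphi)(f_1,\dots,f_j)=\sum\pm\,
\varphi(\beta,\dots,\beta,f_1,\beta,\dots,\beta,f_j,\beta,\dots,\beta).
\]
This sum is finite if $\varphi$ is normalized or
$\varphi=\widetilde m$. Indeed, $1\otimes\iota$ contributes only to
$\widetilde m_2$, and two adjacent copies of $\nu\otimes\theta$
contribute zero.

Let $A$ be $B[c,y]\otimes M$ with the structure
$m^A=\tw(\widetilde m)$. It is an uncurved graded $A_\infty$-algebra.
It is the endomorphism algebra of the twisted complex
$K=(B\oplus B\theta,\beta)$. We regard it as an algebra over $k[c]$.
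\end{Construction}

We record three properties of $A$.

First, $\tw$ commutes with the insertion of cochains into one another.
So it commutes with the differential and the cup product. The term
$y^b\cdot1$ affects neither operation on normalized cochains. Thus the
substitution $s=cy^a$ followed by $\tw$ gives a multiplicative map from
the homogeneous classes in $HH^*(B_\gamma/k[[s]])$ to $HH^*(A/k[c])$.

Second, the Leibniz rule gives
\begin{equation}
\label{leibniz}
\partial m^A=\tw(\partial\widetilde m)\pm[m^A,\partial\beta]
\qquad(\partial=\partial_c\text{ or }\partial_y),
\end{equation}
where $\partial\beta$ is viewed as a cochain of arity zero.

Third, the fiber of $A$ at $c=0$ is $B\otimes D$. Here $D$ is the
endomorphism algebra of the factorization $y\cdot y^{b-1}$ of $y^b$,
up to the sign of the potential. By \cite{Dy}, $HH_*(D)$ is free of
rank one over $HH^*(D)=k[y]/(y^{b-1})$.

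\begin{Lemma}
\label{proper}
The algebra $A$ is proper over $k[c]$. For every $j\ge1$, the
$A$-bimodule $A/y^jA$ is perfect.
\end{Lemma}

\begin{proof}
We have $m_1^A(1\otimes\theta)=\pm y\cdot1$. So $y$ annihilates the
cohomology of $A$. Since $A$ is finitely generated over $k[c,y]$, its
cohomology is finitely generated over $k[c]$. This proves properness.

For the second assertion it suffices to treat $j=1$. Modulo $y$, the
structure $\widetilde m$ reduces to $m$. The twisted complex $K$
reduces to a two-term twisted complex $K_0$ over $B[c]$, with subobject
$B\theta$ and quotient $B$. We have $A/yA=\End(K_0)$.

Evaluation at $(K_0,K_0)$ is an exact functor from $B[c]$-bimodules to
$A$-bimodules. It sends the diagonal to $A/yA$. It sends the free
bimodule to
\[
\Hom(B,K_0)\otimes_{k[c]}\Hom(K_0,B).
\]
Since $B$ is smooth, it is enough to show that each of these two
factors is a shift of the free one-sided $A$-module.

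The projection $K_0\to B$ defines a morphism of modules
$A\to\Hom(K_0,B)$. Its linear component is reduction modulo $y$
followed by the projection. This map is surjective, with kernel
\[
\Hom(K,B\theta)\oplus y\Hom(K,B).
\]
The component of $m_1^A$ from the first summand to the second is
composition with $y\iota$, up to sign. It is an isomorphism. So the
kernel is the direct sum of the first summand and its isomorphic image
under $m_1^A$, and it is acyclic.

The same argument applies to the morphism $A\to\Hom(B\theta,K_0)$
defined by the inclusion $B\theta\to K_0$. Its kernel is
$\Hom(B,K)\oplus y\Hom(B\theta,K)$.
\end{proof}

\begin{Lemma}
\label{smooth}
If the Euler class of $\gamma$ is nilpotent, then $A$ is smooth over
$k[c]$.
\end{Lemma}

\begin{proof}
The Euler class is a nonzero scalar multiple of $[s\partial_s\gamma]$.
Some cup power of $s\partial_s\gamma$ is therefore a coboundary. Taking
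homogeneous components, we see that it is the coboundary of a
homogeneous cochain. Hence the image $\eta\in HH^*(A/k[c])$ of
$[s\partial_s\gamma]$ is nilpotent.

The operator $y\partial_y$ is a $k[c]$-linear cochain of arity one on
$A$. Its coboundary is $\pm y\partial_ym^A$. By (\ref{leibniz}), the
cocycle $\tw(y\partial_y\widetilde m)$ is a coboundary over $k[c]$. On
the other hand,
\[
y\partial_y\widetilde m=a\,(s\partial_s\gamma)|_{s=cy^a}+b\,y^b\cdot1 .
\]
It follows that $b\,y^b=-a\,\eta$ in $HH^*(A/k[c])$.

Thus $y^j=0$ in $HH^*(A/k[c])$ for some $j$. In other words,
multiplication by $y^j$ on the diagonal is zero in the derived category
of bimodules. The diagonal is then a direct summand of the cone
$A/y^jA$, which is perfect by Lemma~\ref{proper}.
\end{proof}

\begin{Proposition}
\label{key}
If the Euler class of $\gamma$ is nilpotent, then the cap product with
$x$ is zero on $HH_*(B)$.
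\end{Proposition}

\begin{proof}
By Lemmas~\ref{proper} and~\ref{smooth}, we can apply
Lemma~\ref{rigid} to $A$.

The cochain $\partial_c\widetilde m$ is divisible by $c^{r-1}$. Let
$\kappa'$ be the class of the cocycle
$\tw(c^{1-r}\partial_c\widetilde m)$. By (\ref{leibniz}), the
Kodaira-Spencer class of $A$ is $\kappa=c^{r-1}\kappa'$. The module
$HH_*(A/k[c])$ is free, and $\kappa$ acts on it by zero. So $\kappa'$
acts by zero too.

By freeness, the fiber of this module at $c=0$ is
\[
HH_*(B\otimes D)=HH_*(B)\otimes HH_*(D).
\]
The class $\kappa'$ restricts to $r\,x\otimes y^{ar}$ there. By
(\ref{range}), $y^{ar}$ acts nontrivially on $HH_*(D)$. Hence $x$ acts
by zero on $HH_*(B)$.
\end{proof}

\section{Proof}
\label{proof}

In this section $B$ is a connected graded Calabi-Yau algebra of
dimension $d$. We replace it by a finite-dimensional model and use the
notation of Construction~\ref{universal}.

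\subsection{}

Let $t_+$ denote the $\rho$ variables of positive degree, and let
$t_{\le0}$ denote the others. Let $\bar p_j$ be obtained from $p_j$ by
setting $t_{\le0}=0$. It is homogeneous, so it lies in the polynomial
ring $k[t_+]$.

\begin{Lemma}
\label{origin}
The only common zero of $\bar p_1,\dots,\bar p_\mu$ in $k^\rho$ is the
origin.
\end{Lemma}

\begin{proof}
Let $\tau\ne0$ be a common zero. Take a variable $s$ of degree $1/N$,
and substitute
\[
t_i=\tau_i\,s^{N\deg t_i}\quad(\deg t_i>0),\qquad t_{\le0}=0 .
\]
We obtain a deformation $\gamma(s)$ and an algebra map
$Q\to HH^*(B_{\gamma(s)}/k[[s]])$. By the chain rule, this map takes
$e$ to the Euler class of $\gamma(s)$. It takes each $p_j$ to zero. By
the Cayley-Hamilton theorem, the Euler class of $\gamma(s)$ is
nilpotent.

Suppose that $\tau_i=0$ for all $i\ge1$. Then this Euler class is
$\tau_0s^{2N}\cdot1$ with $\tau_0\ne0$. By Proposition~\ref{BTT} (1) it
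is not nilpotent. So $\tau_i\ne0$ for some $i\ge1$.

Let $r$ be the least value of $N\deg t_i$ among the indices with
$\tau_i\ne0$. Then $0<r<2N$. The terms of $\gamma$ that are nonlinear
in $t$ contribute only in order at least $2r$. Hence
\[
\gamma(s)=s^rx+O(s^{r+1}),\qquad
x=\sum_{N\deg t_i=r}\tau_ix_i .
\]
The class of $x$ is nonzero, and $\deg x=2-r/N>0$.
Proposition~\ref{key} gives $x\cap\Omega=0$, contrary to
(\ref{duality}).
\end{proof}

\begin{Theorem}
\label{main}
The radical of the ideal $(p_1,\dots,p_\mu)\subset\OO$ is the ideal
$(t_+)$.
\end{Theorem}

\begin{proof}
Each $p_j$ has positive degree, so it lies in the prime ideal $(t_+)$.

By Lemma~\ref{origin}, the ring $\OO/(p_1,\dots,p_\mu,t_{\le0})$ is
finite-dimensional. By the complete form of Nakayama's lemma, finitely
many monomials $v_\alpha$ generate $\OO/(p_1,\dots,p_\mu)$ as a module
over $k[[t_{\le0}]]$. Let $\deg t_i>0$. For every $l$ we can write
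\[
t_i^l=\sum_\alpha f_\alpha v_\alpha+\sum_jg_jp_j,\qquad
f_\alpha\in k[[t_{\le0}]],\quad g_j\in\OO .
\]
Choose $l$ with $l\deg t_i>\deg v_\alpha$ for all $\alpha$, and take
the homogeneous component of degree $l\deg t_i$. The first sum
contributes nothing. Thus $t_i^l\in(p_1,\dots,p_\mu)$.
\end{proof}

In Example~\ref{LG}, the locus where all the critical values vanish is
therefore smooth. Its dimension is that of the space of invariant even
classes of degree at least $2$, counted over all sectors. For trivial
$G$ this number is Arnold's inner modality.

\begin{Corollary}
\label{values}
The map $(\bar p_1,\dots,\bar p_\mu):k^\rho\to k^\mu$ is finite. For
general $\tau\in k^\rho$, the polynomial
$\lambda^\mu+\sum_j\bar p_j(\tau)\lambda^{\mu-j}$ has at least $\rho$
distinct roots.
\end{Corollary}

\begin{proof}
The ring $k[t_+]$ is positively graded. So finiteness follows from
Lemma~\ref{origin} and the graded Nakayama lemma. The image of the map
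then has dimension $\rho$. The monic polynomials of degree $\mu$ with
fewer than $\rho$ distinct roots form a closed subset of dimension less
than $\rho$.
\end{proof}

\subsection{}

A \emph{graded Morita autoequivalence} of $B$ is an invertible object
of the derived category of graded $B$-bimodules. It acts on $HH^*(B)$
and $HH_*(B)$, preserving the gradings and the cap product.

\begin{Corollary}
\label{finite}
The graded Morita autoequivalences of $B$ act on the span of the
relevant classes through a finite group.
\end{Corollary}

\begin{proof}
Let $g$ be an autoequivalence. By \cite{Ke}, its action on $HH^*(B)$ is
induced by a zigzag of quasi-isomorphisms of Hochschild cochain
complexes. These maps preserve the bracket, the cup product and the
higher insertion operations. They are restriction maps from a
triangular matrix algebra, so they preserve our gradings as well.

The zigzag transports $\gamma$, up to gauge equivalence, to another
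miniversal deformation. It identifies the Hochschild cohomology
algebras of the two deformations and their Euler classes. The new
deformation is gauge equivalent to the pullback of $\gamma$ along an
automorphism $\phi_g$ of $\OO$. Constructing $\phi_g$ order by order
with homogeneous choices, we may take it to preserve degrees. Then
$\phi_g$ fixes each $p_j$, and its linear part is dual to the action of
$g$ on $HH^{\ev}(B)$.

Every monomial in $\mm$ of degree $\le0$ is divisible by one of the
variables $t_{\le0}$. So $\phi_g$ preserves the ideal $(t_{\le0})$ and
induces an automorphism of $k[t_+]$ over
$k[\bar p_1,\dots,\bar p_\mu]$. By Corollary~\ref{values} this is a
finite extension of domains, so it has only finitely many
automorphisms. Their linear parts determine the possible actions on the
relevant classes.
\end{proof}

\begin{Remark}
Both restrictions on the classes are needed. The autoequivalences of an
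elliptic curve act on the odd classes of degree $1$ through an infinite
group. Those of a product of two elliptic curves act on the even
classes of degree $2$ through an infinite group.
\end{Remark}

The algebra $B$ may have no relevant class other than the unit. When
$0<d<2$, however, its symmetric square always has one.

\begin{Corollary}
\label{ueno}
If $0<d<2$, the graded Morita autoequivalences of $B$ act on the line
$k\Omega$ through a finite group.
\end{Corollary}

\begin{proof}
The Clifford algebra on one odd generator of degree $0$ is a graded
Calabi-Yau algebra of dimension $0$. Its Hochschild cohomology is $k$,
and its Calabi-Yau form is odd. After tensoring with it if necessary,
we may assume that $\Omega$ is even.

Put $S=(B\otimes B)\rtimes\ZZ/2$, where the group exchanges the
factors. This algebra is smooth and proper. The tensor square of the
even isomorphism $B\to\Hom_k(B,k)$ commutes with the exchange. Hence
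$S$ is Calabi-Yau of dimension $2d$.

There is a natural decomposition
\[
HH_*(S)=\operatorname{Sym}^2HH_*(B)\oplus HH_*(B)
\]
(see \cite{ABL}, \cite{No}). The second summand belongs to the
transposition. It is computed by the twofold subdivision of the cyclic
bar complex of $B$, on which the exchange acts by a half rotation and
hence trivially in homology. This description applies without change
to our gradings.

Since $d>0$, the part of $HH_*(S)$ of degree $\le-2d$ is spanned by
$\Omega\otimes\Omega$. So $S$ is connected, with Calabi-Yau form
$\Omega\otimes\Omega$. Let $\sigma\in HH^*(S)$ be the class for which
$\sigma\cap(\Omega\otimes\Omega)$ is the element $\Omega$ of the second
summand. It is even of degree $d<2$, so it is relevant.

Suppose that an autoequivalence $g$ of $B$ multiplies $\Omega$ by
$\zeta$. Then $g\otimes g$ induces an autoequivalence of $S$. It
multiplies $\Omega\otimes\Omega$ by $\zeta^2$, and it multiplies the
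element $\Omega$ of the second summand by $\zeta$. So it multiplies
$\sigma$ by $\zeta^{-1}$. By Corollary~\ref{finite} applied to $S$,
only finitely many values of $\zeta$ occur.
\end{proof}

\end{document}
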